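# All-time flat limit of artificial cosmology for waves in Schwarzschild–de Sitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** How accurately, and for how long, can the waveform on a distant cosmological horizon replace the waveform at null infinity? Recent simulations on finite time windows indicate an error of order $M/L$, where $L$ is the cosmological length. We prove that the horizon waveform has an expansion to all orders in $1/L$, with error bounds valid at every retarded time $U$. If the lowest multipole is $\ell_0\ge1$, the remainder after $n$ terms is at most a constant times $(U/L)^nU^{-\ell_0-2}$. This holds for minimally and conformally coupled scalar waves, Maxwell waves, and Regge–Wheeler waves, without angular truncation. The first correction is an explicit multiple of the time integral of the Schwarzschild waveform, so a simple filter makes a single evolution second-order accurate. Extrapolation from $n$ lengths recovers the Price tail with relative error $O((U/L)^n)$. Over the whole time axis it converges in $L^2$ with order $\min(n,\ell_0+3/2)$, and no fixed extrapolation rule exceeds order $\ell_0+3/2$ when the tail is present. Confining the cosmological source beyond a fixed radius leaves the leading error unchanged.

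## I. Introduction

Radiation from an isolated system is defined at future null infinity, $\mathscr I^+$, where compactified field equations contain formally singular terms. Misner suggested avoiding these terms by adding a small cosmological constant $\Lambda=3/L^2$ and ending the calculation at the cosmological horizon [1]. The value of this proposal depends on the difference between the horizon waveform $W_L$ and the asymptotically flat waveform $W_{\rm Schw}$.

Zenginoğlu and Kumar [2] measured this difference for scalar waves on Schwarzschild–de Sitter (SdS) spacetimes. On fixed windows, their errors decrease roughly as $M/L$. For minimal coupling, they postulate an expansion through order $L^{-2}$ and use it to extrapolate. They also observe an intermediate Price-law interval, and a smaller ringdown error when the cosmological source is confined to the exterior. These conclusions are numerical.

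Several analytical works treat the same limit. Fang, Szeftel, and Touati [3] prove $\Lambda$-uniform energy, Morawetz, and $r^p$ estimates for the Teukolsky equation on slowly rotating Kerr–de Sitter, and recover the Kerr estimates as $\Lambda\to0$. Hintz and Xie, and Hintz, determine limits of quasinormal frequencies [4]. Arnaudo and Withers [5] obtain Price's law from a sum of SdS modes. Horizon fluxes in pure de Sitter space are computed in [6]. To our knowledge, none of these works gives an error bound for the black-hole waveform on the cosmological horizon.

We derive the complete large-$L$ expansion of that waveform and bound its remainder for all time. This proves the extrapolation model of [2] and extends it to every order, to conformal coupling, and to electromagnetic and odd-parity gravitational waves. It also gives a recovery method of higher order than direct extraction, and the best order that extrapolation can reach.

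The proof adapts known tools. We use Morawetz and $r^p$ multipliers [7,8], uniformly in $\Lambda$ as in [3]. Commutation with $r^2\partial_r$ and subtraction of a static solution follow Angelopoulos, Aretakis, and Gajic [9]. We deduce decay from low-frequency regularity as in [10]. All estimates that we need are proved below.

Section II describes the geometry and Sec. III defines the comparison. Sections IV and V give the results for uniform and exterior-supported cosmology. The appendices prove the estimates and treat the scalar monopole.

## II. Flat limit of the SdS geometry

### A. Static patch

We set $M=1$, $H=1/L$, and $y=1/r$. A prime denotes $\partial_y$. The metric is $-f\,dt^2+dr^2/f+r^2d\omega^2$, with

$$f=1-2y-\frac{H^2}{y^2},\qquad D:=y^2f=y^2-2y^3-H^2. \tag{1}$$

The tortoise coordinate obeys $dr_*=-dy/D$ and vanishes at $r=4$, as in [2].

We take $0\le H\le1/32$. The static patch is $I_H=[y_c,y_b]\subset I_0=[0,1/2]$, and $D$ has a uniform positive lower bound on $[1/16,2/5]$. The cosmological horizon satisfies $y_c\sqrt{1-2y_c}=H$. Hence $y_c\ge H$, and $y_c=H+H^2+\cdots$ is analytic in $H$. At $H=0$, this endpoint is $\mathscr I^+$.

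### B. Bridge foliation

Fix a smooth, $H$-independent boost $B(y)$ with $|B|\le1$, equal to $-1$ for $y\le1/8$ and to $+1$ for $y\ge2/5$. Define

$$\tau=t+h,\qquad \frac{dh}{dr_*}=B,\qquad \alpha=\frac{1-B^2}{D}, \tag{2}$$

with $h=-r_*$ for $y\le1/8$. In that region, $\tau$ equals the retarded time $U=t-r_*$. These slices are null near both ends. The boundary waveform, as a function of $U$, does not depend on this choice.

## III. Linear waves

### A. Field equations

With $\lambda=\ell(\ell+1)$, each spherical mode satisfies

$$(-\partial_t^2+\partial_{r_*}^2-V)u=DS,\qquad V=Dq,\qquad q=\lambda+2\sigma y-\frac{2\nu H^2}{y^2}. \tag{3}$$

| Field | $\sigma$ | $\nu$ |
|---|---|---|
| Minimally coupled scalar, $u=r\Phi$ | $1$ | $1$ |
| Conformally coupled scalar, $u=r\Phi$ | $1$ | $0$ |
| Maxwell | $0$ | $0$ |
| Regge–Wheeler | $-3$ | $0$ |

We usually suppress mode labels.

### B. Matched sources and observables

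A *matched source* has the form $S=S_0+H^2\widetilde S$, where $S_0$ is independent of $H$. Both terms are smooth in $t$, $r$, the angles, and $H\ge0$, and are supported in a fixed compact subset of $\{r>2\}$. Except in Appendix D, $S$ contains only multipoles $\ell\ge\ell_0\ge1$, with $\ell_0\ge2$ for Regge–Wheeler waves. It may contain infinitely many of them.

The waveform $W_L(U)$ is the value of the retarded solution at $y_c$. For $H=0$ we call it $W_{\rm Schw}$.

This setting includes the initial data used in [2]. They are compactly supported profiles on the minimal-gauge slice, whose height function is

$$-r_*+\kappa_b^{-1}\ln\frac{4(r-r_b)}{(4-r_b)r}.$$

The black-hole radius $r_b$ and surface gravity $\kappa_b$ are smooth in $H^2$. So is the solution in a short time slab. Multiplying the solution by a cutoff that switches on within this slab gives a matched source with the same waveform.

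### C. Laplace transform and error control

Shift $t$ so that $S$ is supported in $\tau\ge1$. Let a hat denote the Laplace transform in $\tau$, with $\gamma=\operatorname{Re}s>0$. Equation (3) becomes $P_H\hat u=\hat S$, where

$$P_Hv=(Dv')'-2sBv'-(sB'+s^2\alpha+q)v. \tag{4}$$

Put $\delta=\min(1,|s|)$, and let $\|\cdot\|$ be the norm of $L^2(I_H,dy)$. We use two conventions, with constants independent of $s$, $H$, and the mode:

- $X\lesssim Y$ means $X\le C(1+\ell+|s|)^NY$ for some $C$ and $N$.
- $X=\tilde O(Y)$ means $|X|\le C_Ne^{-\gamma}(1+\ell+|s|)^{-N}Y$ for every $N$.

Every derivative of $\hat S$ is $\tilde O(1)$, so the polynomial losses in $\lesssim$ are harmless.

**Lemma 1.** *For $0\le H\le1/32$, $\gamma>0$, and $F\in C^\infty(I_H)$, the equation $P_Hv=F$ has a unique solution $v\in C^\infty(I_H)$. It satisfies*

$$\|v\|+\|yv'\|\lesssim\|F\|. \tag{5}$$

Higher derivatives are needed only on Schwarzschild. Write $|v|_j$ for a finite sum of the seminorms $\|y^k\partial_y^{i+k}v\|_{L^2(I_0)}$ with $0\le i\le j$ and $k\ge0$. An inequality between such expressions means that each sum on the left is bounded by a suitable sum on the right.

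A family $v(s,y)$ has *order* $a$ if $|v|_j=\tilde O(1+\delta^{a-j})$ for all $j$. It belongs to $\mathcal S^a$ if it is holomorphic in $s$ and $\partial_s^iv$ has order $a-i$ for all $i$. Set

$$a_0=\ell_0+\tfrac32 .$$

**Lemma 2.** *The inverse $P_0^{-1}$ preserves $\mathcal S^a$ for $a\le\ell_0$. Moreover, $P_0^{-1}\hat S_0\in\mathcal S^{a_0}$.*

The proofs are in Appendices A and B. By these bounds and the resolvent identity, $P_H^{-1}\hat S$ is holomorphic in $s$. Its inverse Laplace transform is continuous on $I_H$, solves (3), and vanishes for $\tau\le1$. It is therefore the retarded solution, and $\hat W_L=(P_H^{-1}\hat S)(y_c)$.

## IV. Recovering Schwarzschild waveforms for all time

### A. Expansion of the horizon waveform

Let $\langle U\rangle=1+|U|$.

**Theorem 1.** *For every matched source there are $L$-independent functions $w_0=W_{\rm Schw},w_1,w_2,\dots$ such that, for all $n\ge0$, all real $U$, and all sufficiently large $L$,*

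$$\Big|W_L-\sum_{k<n}L^{-k}w_k\Big|\le C_n\Big(\frac{\langle U\rangle}{L}\Big)^n\langle U\rangle^{-\ell_0-2}, \tag{6}$$

$$|w_n|\le C_n\langle U\rangle^{n-\ell_0-2},\qquad |W_L|\le C_n\Big(1+\frac{\langle U\rangle}{L}\Big)^{-n}\langle U\rangle^{-\ell_0-2}. \tag{7}$$

*The constants are independent of $U$ and $L$. For individual modes they decrease faster than any power of $\ell$, so the bounds also hold for the full field, uniformly on the sphere. In each mode,*

$$w_1(U)=c_\ell\int_{-\infty}^UW_{\rm Schw}(U')\,dU',\qquad c_\ell=\frac{\ell(\ell+1)}2+\nu. \tag{8}$$

We construct the coefficients here and bound the remainder in Appendix C.

For $\nu=0$, the difference $P_H-P_0$ is $H^2$ times an operator with smooth coefficients. Minimal coupling adds $2H^2/y^2$, which is of order one at the horizon. We remove this term with a multiple of $1/y$. For $\nu=1$, direct substitution gives

$$P_H\frac1y=-\frac{2s}{y^2}-\frac\lambda y+g_H,\qquad g_H=\frac{2s(1+B)}{y^2}-\frac{sB'+s^2\alpha}{y}.$$

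The function $g_H$ is smooth and vanishes near $y=0$. For $A\in C^\infty(I_0)$ and a constant $b$, Taylor's formula then gives, for all four fields,

$$P_H\Big(A+\frac{\nu H^2b}{y}\Big)=P_0A+H^2T_HA+\nu H^2\left[\frac{2(A(0)-sb)}{y^2}+\frac{2A'(0)-\lambda b}{y}\right], \tag{9}$$

$$T_HA=-A''-s^2\frac{\alpha-\alpha|_{H=0}}{H^2}A+\nu\left[2\int_0^1(1-\theta)A''(\theta y)\,d\theta+g_Hb\right]. \tag{10}$$

Choose $b=2A'(0)/\lambda$. Then $T_H$ is a linear operator, smooth in $H$ and polynomial in $s$. It satisfies $|T_HA|_j\lesssim|A|_{j+2}$, as do its derivatives in $H$ and $s$. For the integral term, this follows from Minkowski's inequality and $\|A(\theta\,\cdot)\|\le\theta^{-1/2}\|A\|$.

Let $T^{(p)}$ and $\hat S_k$ be the Taylor coefficients of $T_H$ and $\hat S$ at $H=0$. Define

$$P_0v_k=\hat S_k-\sum_{p=0}^{k-2}T^{(p)}v_{k-2-p}. \tag{11}$$

Since $\hat S_1=0$, we have $v_1=0$. Since $a_0-2<\ell_0$, Lemma 2 gives inductively

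$$v_k\in\mathcal S^{a_0-k}. \tag{12}$$

For $\nu=1$, Eq. (10) shows that $(T_HA)(0)=0$. Evaluating (11) at $y=0$ then gives

$$2s\,v_k'(0)=\lambda v_k(0). \tag{13}$$

The bracket in (9) therefore vanishes for $A=v_k$. For $k=0$, Eq. (13) holds for all four fields.

Our approximation to $\hat u$ is

$$\tilde v=\sum_{k<K}H^k\left[v_k(y)+\frac{2\nu H^2}{\lambda y}v_k'(0)\right]. \tag{14}$$

Define $\hat w_n$ as the coefficient of $H^n$ in the Taylor expansion of $\tilde v(y_c(H))$, for any $K>n$. It is a linear combination of the values $\partial_y^jv_k(0)$ with $j+k\le n$. In particular,

$$\hat w_0=v_0(0)=\hat W_{\rm Schw},\qquad \hat w_1=\Big(1+\frac{2\nu}\lambda\Big)v_0'(0)=\frac{c_\ell}{s}\hat W_{\rm Schw},$$

which is (8).

### B. Direct and filtered recovery

Define the filtered waveform in each mode by

$$W_L^{\rm f}(U)=W_L(U)-\frac{c_\ell}{L}\int_{-\infty}^Ue^{-c_\ell(U-U')/L}\,W_L(U')\,dU'. \tag{15}$$

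It uses one SdS evolution and no fitted parameter.

**Corollary 1.** *Uniformly over all intervals $\mathcal J\subset\mathbb R$,*

$$\|W_L-W_{\rm Schw}\|_{L^2(\mathcal J)}=L^{-1}\|w_1\|_{L^2(\mathcal J)}+O(L^{-2}). \tag{16}$$

*The filtered error $W_L^{\rm f}-W_{\rm Schw}$ is $O(L^{-2})$ in both $L^2(\mathbb R)$ and $L^\infty(\mathbb R)$. The total flux $\int|\partial_UW_L|^2dU$ differs from its Schwarzschild value by $O(L^{-2})$.*

*Proof.* For $n=2$, the remainder in (6) is $O(L^{-2}\langle U\rangle^{-\ell_0})$, which is $O(L^{-2})$ in both norms. This gives (16).

The filter multiplies Laplace transforms by $s/(s+c_\ell/L)$, so it maps $w_0+w_1/L$ exactly to $w_0$. By Young's inequality, its norm is at most two on both spaces. This gives the second claim.

Finally, apply Theorem 1 to the source $\partial_tS$. In $L^2$, we obtain $\partial_UW_L=\partial_Uw_0+c_\ell w_0/L+O(L^{-2})$. The first-order term in the flux is proportional to $\int\partial_U|w_0|^2dU=0$. ∎

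Direct extraction is thus exactly first-order accurate for every nonzero waveform.

The term $\ell(\ell+1)/2$ in $c_\ell$ is the finite-radius effect that Ref. [2] offers as an explanation of the observed rate. Similar time-integral corrections are used for finite-radius extraction in asymptotically flat simulations [11]. Minimal coupling contributes a further term, so that $c_2=4$ instead of $3$.

We can compare (16) with the published relative errors $E_2$. Table I of [2] gives $LE_2=9.40,\ 8.91,\ 8.70,\ 8.58$ for $L=80,160,320,640$, consistent with a finite limit. For a rough estimate of that limit, treat the signal as the fundamental scalar quadrupole mode, whose frequency has modulus about $0.493$. Equation (8) then gives $4/0.493\simeq8.1$.

### C. Extrapolated recovery and its maximal order

Fix distinct positive numbers $\theta_1,\dots,\theta_n$ and weights $x_j$, and put

$$W_L^{\rm ex}=\sum_{j=1}^nx_jW_{\theta_jL}. \tag{17}$$

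The Richardson weights satisfy $\sum_jx_j\theta_j^{-k}=\delta_{k0}$ for $0\le k<n$.

We say that *the Price tail is present* if $U^{\ell_0+2}W_{\rm Schw}$ has a nonzero limit as $U\to\infty$ in some mode. For scalar waves with compactly supported data, this limit is a nonzero multiple of the time-inverted Newman–Penrose charge, which is generically nonzero [9].

**Theorem 2.** *With Richardson weights,*

$$|W_L^{\rm ex}-W_{\rm Schw}|\le C\min\Big(1,\frac{\langle U\rangle}L\Big)^n\langle U\rangle^{-\ell_0-2}. \tag{18}$$

*The error is therefore $O(L^{-\min(n,\,\ell_0+2)})$ in $L^\infty(\mathbb R)$ and $O(L^{-\min(n,\,\ell_0+3/2)})$ in $L^2(\mathbb R)$.*

*If the Price tail is present, then for any fixed $n$, $\theta_j$, and $x_j$ there is $c>0$ such that, for large $L$,*

$$\|W_L^{\rm ex}-W_{\rm Schw}\|_{L^\infty}\ge cL^{-\ell_0-2},\qquad \|W_L^{\rm ex}-W_{\rm Schw}\|_{L^2}\ge cL^{-\ell_0-3/2}. \tag{19}$$

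*Proof.* For $\langle U\rangle\le L$, insert (6) into (17). The weights cancel $w_1,\dots,w_{n-1}$. For $\langle U\rangle\ge L$, use (7) with $n=0$. This proves (18), and the norm bounds follow by maximizing and integrating.

Let $A_{\rm P}\ne0$ be the tail coefficient. By (7) with $n=1$, we have $|W_L^{\rm ex}|\le C\Theta^{-1}U^{-\ell_0-2}$ for $U\ge\Theta L$. Fix $\Theta$ so that $C/\Theta\le|A_{\rm P}|/4$. For large $L$, we have $|W_{\rm Schw}|\ge|A_{\rm P}|U^{-\ell_0-2}/2$ on the same half-line. The error there is at least $|A_{\rm P}|U^{-\ell_0-2}/4$, which gives (19). ∎

The extrapolant $(W_L-6W_{2L}+8W_{4L})/3$ of [2] is thus third-order accurate over all time for quadrupole data. For a dipole with a Price tail, its order in $L^2(\mathbb R)$ is exactly $5/2$.

### D. Price-law interval

The bound (18) has the same decay factor as the tail. When the tail is present, extrapolation recovers it at large $U$ with *relative* error $O((U/L)^n)$.

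Without extrapolation, the leading relative error is explicit. Since $w_1\to0$ by (7), Eq. (8) can be written as $w_1=-c_\ell\int_U^\infty W_{\rm Schw}$. For a mode $\ell=\ell_0$ with nonzero tail, (6) gives

$$\frac{W_L}{W_{\rm Schw}}=1-\left(\frac{c_\ell}{\ell+1}+o(1)\right)\frac UL+O\Big(\frac{U^2}{L^2}\Big). \tag{20}$$

The $o(1)$ term is independent of $L$ and vanishes as $U\to\infty$.

For the dipole, the relative deficit is $U/L$ with minimal coupling and $U/(2L)$ with conformal coupling. This agrees with two observations in [2]: the SdS tail lies below the Schwarzschild tail, and conformal coupling keeps the Price rate for longer.

## V. Exterior-supported cosmology

Following Dymnikova [12], Ref. [2] also considers scalar waves on the background

$$f_\chi=1-2y-\frac{H^2}{y^2}\chi(y,H). \tag{21}$$

We assume that $\chi$ is smooth, equals one for $y\le y_1$, and vanishes for $y\ge y_0$, where $0<y_1<y_0<1/16$ are fixed. The profile of [2] has this form at large $L$, where it is a fixed function of $(1-2y)/(1-2y_c)$.

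**Theorem 3.** *For both scalar couplings, Theorems 1 and 2 and Corollary 1 hold on the background (21), with the same $w_0$ and $w_1$ as for uniform SdS.*

*Proof.* The identities of Appendix A hold for general $D$ and $q$. So does its coercivity identity for minimal coupling, where $q=\lambda-yf_\chi'$.

It remains to check the pointwise bounds on $q$, $\mu$, $(V/y)'$, and $(D/y)'$ used there. Outside $[y_1,y_0]$, the coefficients are those of SdS or Schwarzschild. On $[y_1,y_0]$ at $H=0$, the first three quantities are at least $c\lambda$ and the last is at least $3/4$. They change by $O(\lambda H^2)$ and $O(H^2)$, respectively. Lemma 1 therefore holds for small $H$. Lemma 2 concerns only Schwarzschild.

The new operator is $P_H+H^2\mathcal D_H$. Here $\mathcal D_H$ is of second order, with smooth coefficients that vanish near $y=0$. Add $\mathcal D_H(A+\nu H^2b/y)$ to $T_HA$. This changes neither the bounds on $T_H$ nor the value $(T_HA)(0)$. Section IV A and Appendix C then apply unchanged, with the same $v_0$ and with $v_1=0$. ∎

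By (16), the ratio of the exterior error to the uniform error is $1+O(1/L)$ on every fixed window where $w_1\not\equiv0$. The ringdown gains of $12.8\%$ and $8.6\%$ reported in [2] at $L=320$ and $640$ must therefore tend to zero as $L$ grows.

The tail failure reported at $L=640$ is also a finite-$L$ effect, because (20) holds on this background too. The simulated lengths are below the limiting outer radius of the transition layer, about $1413$, so they need not show the asymptotic behavior.

## VI. Conclusions

The horizon waveform of artificial cosmology has a complete expansion in $1/L$, without logarithms, and its effective expansion parameter at late times is $U/L$. Direct extraction is first-order accurate, and the filter (15) raises the order to two. Extrapolation raises it further, up to a limit set by the Price tail. Moving the cosmological source beyond a fixed radius changes the waveform only at second order.

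Our constants are not explicit, so the theorems give rates and leading errors but no certified tolerance at a given $L$. We have not treated rotation, even-parity gravitational waves, sources that act for infinite time, or nonlinear fields.

## Appendix A: Uniform estimate

We prove Lemma 1. We use two forms of Hardy's inequality. First, $\|g\|\le2\|(y-y_c)g'\|$ if $g(y_b)=0$. Second, averaging from an endpoint, $g\mapsto(y-y_c)^{-1}\int_{y_c}^yg$, is bounded on $L^2$. Both have mirror images at $y_b$.

Fix a smooth nonincreasing cutoff $\zeta$, equal to one for $y\le1/16$ and to zero for $y\ge1/8$. Let $v$ be smooth and $P_Hv=F$.

### 1. Energy

Put $\varkappa=6$ for Regge–Wheeler waves and $\varkappa=2$ otherwise. In each of the four cases, $\lambda\ge\varkappa$ and Eq. (3) give

$$q-3y\ge\varkappa f+y. \tag{A1}$$

In particular, $q\ge0$. Define

$$E=\int\left[D|v'|^2+(|s|^2\alpha+q)|v|^2\right]dy.$$

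Then $E\ge2\|v\|^2$. For $\nu=0$, this holds because $q\ge2$. For $\nu=1$, we have $q=\lambda-yf'$, and integration by parts gives

$$\int\left(D|v'|^2+q|v|^2\right)dy=\int\left(f|(yv)'|^2+\lambda|v|^2\right)dy. \tag{A2}$$

Multiply the equation by $-\bar s\bar v$, integrate, and take the real part. Since $D=0$ at both ends,

$$\gamma E+|s|^2\left(|v(y_c)|^2+|v(y_b)|^2\right)\le|s|\,\|v\|\,\|F\|. \tag{A3}$$

### 2. Near zone

Set $p=sBv-Dv'$ and $v_\pm=sv\pm p$. The equation gives

$$Dp'=sBp-s^2v-D(qv+F),\qquad \mp Dv_\pm'=s(1\mp B)v_\pm+D(qv+F).$$

Define $Q_\pm=|v_\pm|^2-V|v|^2$ and $J=D\operatorname{Re}(\bar vp)+\tfrac12DD'|v|^2$. Differentiation yields

$$Q_\pm'=-V'|v|^2\mp2\operatorname{Re}(F\bar v_\pm)\mp2\gamma\varepsilon_\pm, \tag{A4}$$

$$J'=-|p|^2+\left[|s|^2-V+\tfrac12(DD')'\right]|v|^2-D\operatorname{Re}(F\bar v)+\gamma\varepsilon_0,$$

where

$$\varepsilon_\pm=\frac{1\mp B}{D}|v_\pm|^2+(1\pm B)q|v|^2,\qquad \varepsilon_0=(BD'-2\gamma\alpha D)|v|^2-2BD\operatorname{Re}(\bar vv').$$

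We have $\varepsilon_\pm\ge0$, $\int(\varepsilon_++\varepsilon_-)=2E$, and $\int|\varepsilon_0|\le CE$.

With $\beta=1-3y$, these identities combine into

$$\left[\tfrac\beta2(Q_++Q_-)+3J\right]'=-6|p|^2-\mu|v|^2-\operatorname{Re}\left[F(2\beta\bar p+3D\bar v)\right]+\gamma\left[\beta(\varepsilon_--\varepsilon_+)+3\varepsilon_0\right], \tag{A5}$$

where $\mu=\beta V'-\tfrac32(DD')'$. Since $D'=2y\beta$,

$$\mu=2y\beta^2(q-3y)+D(\beta q'+3-6\beta).$$

By (A1),

$$\mu\ge2y^2\beta^2+D\left[\frac{2\varkappa\beta^2}{y}+\beta q'+3-6\beta\right].$$

The bracket is at least two:

- If $\beta<0$, then $y>1/3$ and $q'<6$, so the bracket is at least $3$.
- If $\beta\ge0$ and $\varkappa=2$, then $q'\ge0$ and $1/y\ge3$, so it is at least $12\beta^2-6\beta+3\ge9/4$.
- If $\beta\ge0$ and $\varkappa=6$, then $q'=-6$, so it is at least $36\beta^2-12\beta+3\ge2$.

Thus $\mu\ge0$ everywhere, and $\mu\ge c>0$ for $y\ge1/16$.

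At both endpoints, $J=0$ and $Q_++Q_-=4|s|^2|v|^2$. Integrate (A5), and use (A3) for the boundary terms and the terms containing $\gamma$. We obtain

$$\|p\|^2+\int_{y\ge1/16}|v|^2dy\lesssim\|F\|^2+\|F\|\,\|v\|. \tag{A6}$$

### 3. Far zone

For $y\le1/8$, we have $(D/y)'=1-4y+H^2/y^2\ge1/2$. Hence

$$D\ge\tfrac12y(y-y_c). \tag{A7}$$

Also $(V/y)'=(D/y)'q+(D/y)q'\ge0$ there. This is immediate if $q'\ge0$. In the Regge–Wheeler case it follows from $q\ge5$, $q'=-6$, and $D/y\le1/8$.

Let $g=\zeta^2/y$. On its support $v_+=-Dv'$, so $gQ_+$ vanishes at both ends, including when $H=0$. By (A4),

$$\int\left[-g'|v_+|^2+(gV)'|v|^2+2\gamma g\varepsilon_+\right]dy=-2\operatorname{Re}\int gF\bar v_+\,dy.$$

Here $-g'\ge\zeta^2/y^2$ and $(gV)'\ge(\zeta^2)'V/y$. It follows that

$$\|\zeta Dv'/y\|^2\lesssim\|F\|^2+\int_{y\ge1/16}|v|^2dy.$$

By (A7) and Hardy's inequality, $\|\zeta v\|^2$ obeys the same bound. With (A6), this gives $\|v\|+\|p\|\lesssim\|F\|$, and hence a bound for $v'$ on $[1/8,2/5]$.

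For $y\le1/8$, the function $z=Dv'$ satisfies $z'+2sz/D=qv+F$ and $z(y_c)=0$. Since $\gamma>0$,

$$|Dv'|\le\int_{y_c}^y|qv+F|\,d\bar y.$$

Equation (A7) and Hardy's inequality now bound $yv'$ in $L^2$. For $y\ge2/5$, integrate in the same way from $y_b$ and use $D\ge c(y_b-y)$. This proves (5).

### 4. Solvability

At either endpoint, the equation has a formal power-series solution with arbitrary constant term. Indeed, the successive derivatives are determined by dividing by $2s+(j+1)|D'|\ne0$, with $j\ge0$. Borel's lemma gives a smooth function that solves the equation up to an error $-F_1$ vanishing to infinite order.

Near $y_c$, correct this function by the solution of the Volterra equation

$$w(y)=\frac1{2s}\int_{y_c}^y\left[1-\exp\Big(-2s\int_{\bar y}^y\frac{d\eta}{D(\eta)}\Big)\right](qw+F_1)(\bar y)\,d\bar y.$$

The kernel is bounded, so $w$ exists and vanishes to infinite order. By the equation, so do all its derivatives. The endpoint $y_b$ is treated in the same way.

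We thus have a one-parameter affine family of smooth solutions at each end. Matching them at an interior point is a $2\times2$ linear system. Its homogeneous part is injective by (5), so it has a unique solution. ∎

## Appendix B: Low frequencies on Schwarzschild

We prove Lemma 2. Let $H=0$, $P_0v=F$, and $\psi_j=\partial_y^jv$. We first show that

$$|v|_j\lesssim|F|_j\quad\text{for }j\le\ell, \tag{B1}$$

$$|v|_{j+1}\lesssim\delta^{-1}\left(|v|_j+|F|_j\right)\quad\text{for all }j, \tag{B2}$$

$$|v|_{\ell+1}\lesssim\delta^{-1/2}|F|_{\ell+1}\quad\text{for each fixed }\ell. \tag{B3}$$

### 1. Commuted equations

Where $B=\mp1$, differentiating the equation $j$ times gives

$$D\psi_{j+2}+\left[\pm2s+(j+1)D'\right]\psi_{j+1}=G_j, \tag{B4}$$

$$G_j=\left[\lambda-j(j+1)+\big(2\sigma+6j(j+1)\big)y\right]\psi_j+2j(j^2-1+\sigma)\psi_{j-1}+F^{(j)}.$$

As in Appendix A, $D^{j+1}|\psi_{j+1}|$ is bounded by the integral of $D^j|G_j|$ from the adjacent endpoint.

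On $[2/5,1/2]$, the function $D$ is decreasing and comparable to $1/2-y$. Hardy's inequality therefore bounds $\psi_{j+1}$ by $G_j$ in $L^2$. On $[1/16,2/5]$ the equation is nonsingular. Starting from (5), induction bounds every derivative of $v$ on $y\ge1/16$ by $|F|_0$.

It remains to consider $y\le1/8$, where $\tfrac34y^2\le D\le y^2$. The integral bound gives

$$y^{k+1}|\psi_{j+1}(y)|\le\frac{C_j}{y}\int_0^y\bar y^k|G_j|\,d\bar y,\qquad0\le k\le j. \tag{B5}$$

Apply this with $j+k$ in place of $j$. Hardy's inequality and induction on $k$ give

$$|v|_j\lesssim\sum_{i\le j}\|\psi_i\|+|F|_j. \tag{B6}$$

*Proof of (B1).* The case $j=0$ follows from (5) and (B6). For $1\le j\le\ell$, multiply (B4) by $\zeta^2y\bar\psi_{j+1}$, take the real part, and integrate by parts. Terms containing $\zeta'$ are already controlled.

The coefficient of $\zeta^2|\psi_{j+1}|^2$ on the left is

$$2\gamma y+y^2\left[2j+\tfrac12-(6j+2)y\right]\ge y^2.$$

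The constant coefficient in $G_j$ contributes $-\tfrac12[\lambda-j(j+1)]\|\zeta\psi_j\|^2\le0$ on the right. Thus

$$\|\zeta y\psi_{j+1}\|\lesssim\|y\psi_j\|+\|\psi_{j-1}\|+|F|_j\lesssim|v|_{j-1}+|F|_j.$$

Hardy's inequality bounds $\|\zeta\psi_j\|$ by the same quantity. Equation (B6) closes the induction.

*Proof of (B2).* Multiply (B4), with index $j+k$, by $y^k$ and solve for $2sy^k\psi_{j+k+1}$. Every other term is bounded in $L^2$ by $|v|_j+|F|_j$.

*Proof of (B3).* At $j=\ell$, the constant coefficient in $G_j$ vanishes. By (B1), the functions $y\psi_\ell$, $\psi_{\ell-1}$, and $y^kF^{(\ell+k)}$ and their first derivatives are bounded in $L^2$ by $|F|_{\ell+1}$. These functions are therefore bounded pointwise, and so is $G_\ell$.

Induction on $k$ in (B5) now gives

$$|y^kG_{\ell+k}|+|y^{k+1}\psi_{\ell+k+1}|\lesssim|F|_{\ell+1}.$$

By (B4), $|s|\,|y^k\psi_{\ell+k+1}|$ obeys the same bound. Hence

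$$|y^k\psi_{\ell+k+1}|\lesssim\frac{|F|_{\ell+1}}{y+|s|}.$$

Taking the $L^2$ norm proves (B3).

### 2. Frequency derivatives

Fix $\ell_1\ge\ell_0$ and consider the modes $\ell\ge\ell_1$. By (B1) for $j\le\ell_1$ and (B2) for higher derivatives, $P_0^{-1}$ preserves every order $a\le\ell_1$.

If all derivatives of $F$ are $\tilde O(1)$, then $P_0^{-1}F$ has order $\ell_1+1/2$. For $j=\ell_1+1$, this follows from (B3) when $\ell=\ell_1$ and from (B1) when $\ell>\ell_1$. Larger $j$ follow from (B2).

With a dot denoting $\partial_s$,

$$P_H\partial_s^iv=\partial_s^iF-i\dot P_H\partial_s^{i-1}v-\binom i2\ddot P_H\partial_s^{i-2}v. \tag{B7}$$

The operator $\dot P_0$ lowers the order by at most one, and $\ddot P_0=-2\alpha$ preserves it. Induction on $i$ gives two conclusions:

- $P_0^{-1}$ preserves $\mathcal S^a$ for $a\le\ell_1$.
- If $F$ and all its derivatives in $s$ and $y$ are $\tilde O(1)$, then $P_0^{-1}F\in\mathcal S^{\ell_1+1/2}$.

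The first conclusion, with $\ell_1=\ell_0$, is the first claim of Lemma 2. The second, with $\ell_1=\ell_0+1$, proves the other claim for $\ell>\ell_0$.

It remains to treat $\ell=\ell_0$. We may assume $|s|\le1$, since all the classes impose the same bounds when $\delta=1$.

The static equation $(Dz')'-qz=0$ has exponents $\ell,-\ell-1$ at $y=0$ and a double exponent $0$ at $y=1/2$. It has a smooth Frobenius solution at each end. These two solutions are independent, because a common one would satisfy $\int(D|z'|^2+q|z|^2)dy=0$.

The source vanishes near both ends. Variation of parameters therefore gives $z\in C^\infty(I_0)$ with $(Dz')'-qz=\hat S_0|_{s=0}$. Then

$$P_0^{-1}\hat S_0=z+sP_0^{-1}F,\qquad F=\frac{\hat S_0-P_0z}{s}.$$

The function $F$ is entire in $s$ and smooth in $y$, so $P_0^{-1}F\in\mathcal S^{\ell_0+1/2}$ on $|s|\le1$. By the product rule, multiplication by $s$ raises the index by one. ∎

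## Appendix C: Remainder bounds

We complete the proof of Theorem 1. Let $H>0$ and $\|v\|_H=\|v\|+H\|v'\|$ on $I_H$.

Since $y\ge H$, Lemma 1 gives $\|v\|_H\lesssim\|P_Hv\|$. We also have $\|\dot P_Hv\|\lesssim H^{-1}\|v\|_H$, and

$$\sup|v|^2\le C\left(\|v\|^2+\|v\|\,\|v'\|\right). \tag{C1}$$

Suppose that $P_He=\rho$ and $\|\partial_s^i\rho\|=\tilde O(XH^{-i})$ for all $i$. Induction in (B7), followed by (C1), gives

$$\|\partial_s^ie\|_H=\tilde O(XH^{-i}),\qquad \partial_s^ie(y_c)=\tilde O(XH^{-i-1/2}). \tag{C2}$$

For $i\ge\ell_0+2$ and all $\gamma>0$, Eqs. (12) and (C1) also give

$$\sup_y|\partial_s^i\partial_y^jv_k|=\tilde O(\delta^{\ell_0+1-i-j-k}),\qquad \partial_s^i\hat w_n=\tilde O(\delta^{\ell_0+1-i-n}). \tag{C3}$$

### 1. Frequencies $|s|\ge H$

Take $K>a_0$ and $e=\hat u-\tilde v$. By (9), (11), and (13),

$$\rho=\hat S-\sum_{k<K}H^k\hat S_k-\sum_{k<K}H^{k+2}\Big(T_H-\sum_{p<K-k-2}H^pT^{(p)}\Big)v_k.$$

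The Taylor remainder of $\hat S$ is $\tilde O(H^K)$, with all its derivatives. The $i$th $s$-derivative of the $k$th term in the last sum has norm

$$\tilde O\left(H^{\max(K,k+2)}\big(1+\delta^{a_0-k-2-i}\big)\right).$$

Since $H\le\delta\le1$, Eq. (C2) applies with $X=H^K\delta^{a_0-K}$.

Fix $n\ge0$ and $i\ge\ell_0+2$, and choose $K\ge n+i+1$. Then

$$XH^{-i-1/2}=H^n\delta^{\ell_0+1-i-n}\,(H/\delta)^{K-n-i-1/2}\le H^n\delta^{\ell_0+1-i-n}.$$

By Taylor's theorem, $\tilde v(y_c)-\sum_{k<n}H^k\hat w_k$ is a finite sum of terms $O(H^w)\,\partial_y^jv_k$ with $w\ge\max(n,j+k)$. The coefficients do not depend on $s$, and the derivatives are evaluated at, or averaged over, points of $[0,y_c]$. Applying (C3) and $H\le\delta$, we conclude that

$$\partial_s^i\Big(\hat W_L-\sum_{k<n}H^k\hat w_k\Big)=\tilde O\left(H^n\delta^{\ell_0+1-i-n}\right),\qquad|s|\ge H. \tag{C4}$$

### 2. Frequencies $|s|\le H$

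At the single point $s=H$, we have

$$\|\partial_s^i\hat u\|_H=\tilde O(H^{a_0-i}),\qquad i\ge\ell_0+2. \tag{C5}$$

For $e$, this follows from (C2). For $H^kv_k$, it follows from (12). For the pole terms in (14), it follows from (C3) and $\|H^2/y\|_H\le CH^{3/2}$.

Let $v^\sharp(s)$ be the Taylor polynomial of $\hat u$ about $s=H$ of degree $d=\ell_0+3$. Since $P_H$ is quadratic in $s$, the function $P_Hv^\sharp$ is a polynomial of degree at most $d+2$. Its terms through degree $d$ form the Taylor polynomial of $\hat S$.

The remaining two coefficients are combinations of $\dot P_H\partial_s^d\hat u$, $\ddot P_H\partial_s^{d-1}\hat u$, and $\ddot P_H\partial_s^d\hat u$ at $s=H$. By (C5), their norms are $\tilde O(H^{a_0-d-1})$.

For $|s|\le H$, we have $|s-H|\le2H$. Hence (C2) applies to $e=\hat u-v^\sharp$ with $X=H^{a_0}$. More than $d$ derivatives annihilate $v^\sharp$, so $\partial_s^i\hat W_L=\tilde O(H^{\ell_0+1-i})$ for $i>d$. Together with (C4) at $n=0$, this gives

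$$\partial_s^i\hat W_L=\tilde O\left((\delta+H)^{\ell_0+1-i}\right),\qquad \gamma>0,\quad i\ge\ell_0+4. \tag{C6}$$

### 3. Return to retarded time

The factor $e^{-\gamma}$ in our bounds shows that $W_L$ and all $w_k$ vanish for $U\le1$. For $U\ge1$, we use

$$(-U)^ig(U)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=1/U}e^{sU}\partial_s^i\hat g(s)\,ds.$$

On this line, $|e^{sU}|$ is constant, and $\int\delta^{-k}(1+|s|)^{-2}|ds|\le CU^{k-1}$ for $k\ge2$.

Take $i=\ell_0+3$. Equation (C3) gives $|w_n|\le CU^{n-\ell_0-2}$. If $U\le L$, the line lies in $|s|\ge H$, and (C4) gives (6). Its case $n=0$ is the second bound in (7) for $U\le L$.

If $U\ge L$, Eq. (C6) gives

$$|W_L|\le C_iL^{i-\ell_0-2}U^{-i}$$

for every large $i$. This completes (7). For $U\ge L$, Eq. (6) follows from (7) and the triangle inequality. Every constant decreases faster than any power of $\ell$, so the modes can be summed. ∎

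## Appendix D: Scalar monopole

A minimally coupled monopole generally tends to a nonzero constant in SdS [13], so (7) cannot hold for it. The expansion nevertheless holds on bounded windows.

**Proposition.** *For $\ell=0$ and either scalar coupling, $W_L=\sum_{k<n}L^{-k}w_k+O(L^{-n})$ for every $n$, uniformly on bounded intervals of $U$. Equation (8) holds with $c_0=\nu$.*

*Proof.* Restrict to $\gamma\ge1$, so that $\delta=1$. Equation (A3) gives $E\le|s|\,\|v\|\,\|F\|$.

For $H=0$, we have $E\ge\int(D|v'|^2+2y|v|^2)dy\ge c\|v\|^2$ by Hardy's inequality.

For $H>0$, Eq. (A2) gives $E\ge\int(f|(yv)'|^2+\alpha|v|^2)dy$ for both couplings. Here $f\ge c(y-y_c)(y_b-y)$, and $\alpha\ge c$ on some fixed interval. Hardy's inequality at both ends gives $\|yv\|^2\le CE$, and hence $\|v\|^2\le CH^{-2}E$.

The energy controls $v'$ in the interior, and the integration in Appendix A controls it near the ends. Lemma 1 therefore holds for $H=0$, and holds with an extra factor $H^{-2}$ for $H>0$. Equations (B2) and (B6) then bound all derivatives of $P_0^{-1}F$.

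Use $b=A(0)/s$ in (9) and (10). Equation (13) again removes the singular bracket. All $v_k$ and their derivatives are $\tilde O(1)$, and $\hat w_1=\nu\hat W_{\rm Schw}/s$. The residual is $\tilde O(H^K)$, so $e(y_c)=\tilde O(H^{K-5/2})$. Take $K\ge n+3$ and invert the transform on $\gamma=1$. ∎

Together with Theorem 1, this proves the expansion on bounded windows for the full localized source of [2].

## References

[1] J. R. van Meter, D. R. Fiske, and C. W. Misner, *Excising das All: Evolving Maxwell waves beyond scri*, arXiv:gr-qc/0603034.

[2] A. Zenginoğlu and G. A. Kumar, *Flat limit of artificial cosmology for scalar waves in Schwarzschild–de Sitter*, arXiv:2609.40243.

[3] A. J. Fang, J. Szeftel, and A. Touati, *Teukolsky on slowly-rotating Kerr–de Sitter in the vanishing Λ limit*, arXiv:2601.04117.

[4] P. Hintz and Y. Xie, *Quasinormal modes of small Schwarzschild–de Sitter black holes*, arXiv:2105.02347; P. Hintz, *Mode stability and shallow quasinormal modes of Kerr–de Sitter black holes away from extremality*, arXiv:2112.14431.

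[5] P. Arnaudo and B. Withers, *Price's law from quasinormal modes*, arXiv:2511.17703.

[6] G. Date and S. J. Hoque, *Cosmological horizon and the quadrupole formula in de Sitter background*, arXiv:1612.09511; D. Dobkowski-Ryłko and A. Szereszewski, *Exact equivalence of mass-quadrupole energy fluxes on the cosmological horizon and at future infinity*, arXiv:2612.31373.

[7] P. Blue and A. Soffer, *Semilinear wave equations on the Schwarzschild manifold I: Local decay estimates*, Adv. Differential Equations **8**, 595 (2003).

[8] M. Dafermos and I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, arXiv:0910.4957.

[9] Y. Angelopoulos, S. Aretakis, and D. Gajic, *Price's law and precise late-time asymptotics for subextremal Reissner–Nordström black holes*, arXiv:2102.11888.

[10] P. Hintz, *A sharp version of Price's law for wave decay on asymptotically flat spacetimes*, arXiv:2004.01664.

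[11] H. Nakano, J. Healy, C. O. Lousto, and Y. Zlochower, *Perturbative extraction of gravitational waveforms generated with numerical relativity*, arXiv:1503.00718.

[12] I. Dymnikova, *The algebraic structure of a cosmological term in spherically symmetric solutions*, Phys. Lett. B **472**, 33 (2000).

[13] P. R. Brady, C. M. Chambers, W. Krivan, and P. Laguna, *Telling tails in the presence of a cosmological constant*, Phys. Rev. D **55**, 7538 (1997).
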